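\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Suppression of blow-up in bounded domains]{Blow-up suppression for the 3D parabolic-parabolic Patlak--Keller--Segel--Navier--Stokes system in bounded domains with no-slip walls}
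\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen--Cui--Wang--Zhang recently proved that a strong Couette flow prevents blow-up for arbitrary data in the fully parabolic Patlak--Keller--Segel--Navier--Stokes system on $\mathbb T\times\R$. In three dimensions, a periodic shear flow leaves a critical mass, and the regularity of the fluid becomes part of the problem. We prove suppression of blow-up for arbitrary data in every smooth bounded domain of dimension $d\ge2$, with the no-slip boundary condition. For each $A\geq1$ we construct a smooth, stationary, compactly supported flow, maintained by a stationary body force, such that all solutions with initial density, chemical gradient and velocity perturbation of size at most $A$ are global. They become homogeneous at the rate $e^{-At}$. Neither the mass nor any velocity component has to be small, and global existence persists under every additional force of size at most $A$. The flow is a superposition of many weak eddies on separated scales. We homogenize these scales one at a time and compute the resulting change of the viscosity, the inertial term, the diffusivity and the chemotactic sensitivity. The main estimate comes from a change of unknown which turns the stretching by the eddies into a small perturbation of the Stokes operator, uniformly up to the wall.
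\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parabolic--parabolic Patlak--Keller--Segel (PKS) system
\begin{equation}\label{ks}
\begin{cases}
\partial_tn=\Delta n-\nabla\cdot(n\nabla c),\\
\partial_tc=\Delta c-c+n
\end{cases}
\end{equation}
models cells of density $n$ that diffuse and climb the gradient of a chemical $c$ which they secrete \cite{Pat,KS}. In the plane, solutions of mass below $8\pi$ are global under the hypotheses of Calvez--Corrias \cite{CC}. There is no such threshold in three dimensions: Winkler \cite{W13} showed that radial solutions in a ball can blow up in finite time at any positive mass.

We ask whether these singularities can be prevented by stirring the fluid in a container. Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain. The PKS--Navier--Stokes (PKS--NS) system in $\Omega$ is
\begin{equation}\label{main}
\begin{cases}
\partial_tn+v\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
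\partial_tc+v\cdot\nabla c=\Delta c-c+n,\\
\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+n\nabla\phi+f+h,\qquad\nabla\cdot v=0,\\
\partial_{\mathsf n}n=\partial_{\mathsf n}c=0,\quad v=0\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
with data $(n_{\rm in},c_{\rm in},v_{\rm in})$. The potential $\phi\in C^\infty(\overline\Omega)$ is given. We are free to choose the stirring force $f$, while $h$ is a further force that we do not control. The mean density $\bar n$ is conserved. Three lines of earlier work bear on this problem.

{\bf Prescribed flows.} For the parabolic--elliptic model, Kiselev--Xu \cite{KX} proved that relaxation enhancing flows suppress blow-up. Iyer--Xu--Zlato\v s \cite{IXZ} extended this to flows with small dissipation time, including cellular flows. Bedrossian--He \cite{BH} treated shear flows, which in three dimensions work only below a critical mass. In the fully parabolic model the flow also amplifies $\nabla c$. He \cite{He18} handled monotone shear flows when the initial chemical gradient is small. He later reached large data on $\mathbb T^3$ with time-dependent flows \cite{He25a,He25b}.

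{\bf The coupled system.} Zeng--Zhang--Zi \cite{ZZZ} proved suppression near the Couette flow on $\mathbb T\times\R$. Their smallness condition on the chemical gradient was removed by Chen--Cui--Wang--Zhang \cite{CCWZ}, whose paper is our starting point. In three dimensions, Cui--Wang--Wang--Wei \cite{CWWW} studied the parabolic--elliptic system near the Couette flow in a sheared periodic box. They obtained global solutions when the mass is below $16\pi^2$ and two components of the streamwise-averaged velocity are small, and they showed that this mass is sharp. Buoyancy can suppress blow-up in parabolic--elliptic models with simpler fluid laws; see Hu--Kiselev--Yao \cite{HKY} for Darcy's law in two dimensions, and Hu--Kiselev \cite{HK} for Stokes flow with an absorbing wall. For \eqref{main} without stirring in bounded planar domains, Winkler \cite{W20} proved global existence at small mass.

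{\bf The three-dimensional fluid.} A large-data theorem for \eqref{main} must also control the Navier--Stokes equations, for which blow-up under a smooth force was announced by OpenAI in September 2026; see Lei--Ren \cite{LR}. Flandoli--Luo \cite{FL} showed that transport noise in the vorticity equation prevents blow-up with high probability. A deterministic variant is due to Flandoli--Hofmanov\'a--Luo--Nilssen \cite{FHLN}. More recently, Agresti \cite{Ag} treated transport noise in the velocity equation, Zhao \cite{Zh} a channel with Navier-slip walls, and Agresti--Butori--Luongo \cite{ABL} noise with stretching for a logarithmically hyperdissipative fluid. These works insert a new transport term into the equation. A body force has to act through the nonlinearity, so the flow that it creates also stretches the perturbation.

These results leave the following question open.
\begin{quote}\itshape
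Can a stationary flow suppress blow-up in the three-dimensional fully parabolic PKS--NS system, in a container with no-slip walls, for arbitrary mass and arbitrarily large perturbations of all three unknowns?
\end{quote}
We show that it can, in every container and every dimension.

Let $U\in C_c^\infty(\Omega;\R^d)$ be divergence free, and put
\begin{equation}\label{force}
f=U\cdot\nabla U-\Delta U .
\end{equation}
Then $(\bar n,\bar n,U)$ is a steady state of \eqref{main} with $h=0$. The mean $\bar c(t)$ of $c$ solves $\bar c\,'=\bar n-\bar c$. The unknowns $u=v-U$, $\rho=n-\bar n$ and $\zeta=c-\bar c$ satisfy
\begin{equation}\label{pert}
\begin{cases}
\partial_tu+(U+u)\cdot\nabla u+u\cdot\nabla U+\nabla P=\Delta u+\rho\nabla\phi+h,\\
\partial_t\rho+(U+u)\cdot\nabla\rho=\Delta\rho-\nabla\cdot((\bar n+\rho)\nabla\zeta),\\
\partial_t\zeta+(U+u)\cdot\nabla\zeta=\Delta\zeta-\zeta+\rho .
\end{cases}
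\end{equation}

\begin{theorem}\label{thm}
Let $d\geq2$ and $d<p<\infty$. For every $A\ge1$ there are a divergence-free field $U\in C_c^\infty(\Omega;\R^d)$ and a constant $C_A$ with the following property. Let $f$ be given by \eqref{force}, let $v_{\rm in}=U+u_{\rm in}$ with $u_{\rm in}\in L^p_\sigma$, and suppose that
\begin{equation}\label{data}
\|n_{\rm in}\|_p+\|\nabla c_{\rm in}\|_p+\|u_{\rm in}\|_p+\|h\|_{L^\infty(0,\infty;L^p)}\le A .
\end{equation}
Then \eqref{main} has a unique global mild solution $(n,c,v)\in C([0,\infty);L^p\times W^{1,p}\times L^p_\sigma)$. The quantity $D(t)=\|n(t)-\bar n\|_p+\|\nabla c(t)\|_p+\|v(t)-U\|_p$ satisfies
\begin{equation}\label{decay}
D(t)\le C_A\big(e^{-At}D(0)+\|h\|_{L^\infty L^p}\big),\qquad t\geq0 .
\end{equation}
Moreover, $U=\nabla\cdot\cH$ for an antisymmetric matrix field $\cH\in C_c^\infty(\Omega)$ with $\|\cH\|_2\le C_0A$, where $C_0$ depends only on $\Omega$, $p$ and $\phi$.
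\end{theorem}

As in \cite{CCWZ}, the initial velocity here is the background flow plus a perturbation. If the stirring is given a short time to start, the fluid need not be prepared at all.

\begin{corollary}\label{cor}
For every $A\ge1$ and $t_0>0$ there is a smooth force $f(t,x)$, supported in a fixed compact subset of $\Omega$ and independent of $t$ for $t\ge t_0$, such that the solution of \eqref{main} is global whenever $v_{\rm in}\in L^p_\sigma$ and
\[
\|n_{\rm in}\|_p+\|\nabla c_{\rm in}\|_p+\|v_{\rm in}\|_p+\|h\|_{L^\infty L^p}\le A.
\]
\end{corollary}

\begin{remark}
The norms in \eqref{decay} are subcritical. Standard parabolic smoothing therefore bounds $n$, $\nabla c$ and $v$ in $L^\infty$ uniformly for $t\ge1$, and the solution is classical for $t>0$ if $h$ is smooth. Nonnegativity of $(n,c)$ is preserved, but we do not use it.
\end{remark}

\begin{remark}
Some stirring is needed. If $\Omega$ is a ball in $\R^3$ and $\phi$ is radial, the solutions of \cite{W13}, together with $v=0$, solve \eqref{main} with $f=h=0$ and blow up. The case $n=c=0$ is also of interest: one force $f$ prevents Navier--Stokes singularities in a no-slip domain for all data and all forces $h$ in a prescribed ball.
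\end{remark}

\begin{remark}
Unlike the Couette flow, $U$ needs a body force, and its shape depends on $A$. Its length scales are chosen by compactness, so we obtain no explicit bound for $C_A$ or for the kinetic energy of $U$. The theorem says nothing about the unforced Navier--Stokes equations.
\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item $\|\cdot\|_r$ is the norm of $L^r(\Omega)$. The divergence-free test fields form the space $C^\infty_{c,\sigma}$, with closures $L^r_\sigma$ in $L^r$ and $W^{1,r}_{0,\sigma}$ in $W^{1,r}$. The Leray projection is $\mathbb P$.
\item $\XX$ is the space of $Z=(u,\rho,\zeta)\in L^p_\sigma\times L^p\times W^{1,p}$ with $\int\rho=\int\zeta=0$. Its norm is $\|Z\|=\|u\|_p+\|\rho\|_p+\|\nabla\zeta\|_p$. We put $\beta=\frac12+\frac d{2p}<1$.
\item $(\nabla u)_{ij}=\partial_ju_i$ and $(\nabla\cdot G)_i=\partial_jG_{ij}$. Stresses in a momentum equation are understood modulo multiples of the identity $I$, which only change the pressure.
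\item $\av\cdot$ is the average over $y\in\mathbb T^d=(\R/2\pi\mathbb Z)^d$. The \emph{potential} of a periodic divergence-free field $g$ of mean zero is the antisymmetric matrix $\Delta^{-1}(\partial_jg_i-\partial_ig_j)$. It has mean zero and divergence $g$.
\end{itemize}

\noindent\textbf{Outline of the paper.} Section~\ref{s2} describes the construction and deduces the theorem from three propositions. Section~\ref{s3} contains the linear estimates. The propositions are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}.

\section{Key ideas and proof strategy}\label{s2}

\subsection{Main difficulties and new ideas}

If the viscosity and the diffusivity in \eqref{pert} were much larger than $A$, the data \eqref{data} would be small. A fine flow $\la V(\la x)$ does raise the diffusivity of a scalar as $\la\to\infty$, and one would like it to raise the viscosity as well. Such a passage to a more viscous limit is the strategy of \cite{FL} for noise.

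The Kolmogorov flow $V=\sqrt2\,\eps\,(\sin y_2,0)$ shows what can go wrong. A long wave $(0,W(x_1))$ feels the effective viscosity $1-\eps^2$, as formula \eqref{dN} below confirms. Increasing the amplitude thus destabilizes the fluid. There is a second difficulty even for small $\eps$. The stretching term $u\cdot\nabla U$ has size $\la^2$, so both $u$ and $\nabla c$ develop oscillations of order one. These oscillations enter the nonlinear terms, and they must be compatible with the wall.

\medskip
\noindent\textbf{Key observation 1. Many weak scales replace one strong scale.}
An isotropic flow of small amplitude $\eps$ raises the viscosity and the diffusivity by amounts of order $\eps^2$. We superpose $N$ such flows on separated scales, with $N\eps^2$ large. As $\eps\to0$, the effective coefficients follow an ordinary differential equation. Successive elimination of scales is an old idea in physics \cite{FNS,Mo}. It has been made rigorous for passive scalars by Owhadi \cite{Ow}, Armstrong--Vicol \cite{AV} and Burczak--Sz\'ekelyhidi--Wu \cite{BSW}, among others.

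\medskip
\noindent\textbf{Key observation 2. Dissipation grows faster than the nonlinearities.}
Each step also changes the coefficient $\alpha$ of the inertial term and the chemotactic sensitivity $\chi$. We find that $\chi$ decreases, and that $\alpha$ increases more slowly than the viscosity $\nu$. In three dimensions, $\alpha=\nu^{1/4}$. The formal two-scale calculation of the eddy viscosity and of the modified inertial term is due to Dubrulle--Frisch \cite{DF} and Gama--Vergassola--Frisch \cite{GVF}.

\medskip
\noindent\textbf{Key observation 3. Parity and the no-slip condition control the stretching.}
We take $V$ odd, which removes the first-order instability of Frisch--She--Sulem \cite{FSS}. We then write $u=\cJ_\la z$, where $\cJ_\la$ inserts the expected oscillation. The remaining stress of size $\la$ has mean zero by parity and does no work on test fields. We cut off the flow at distance $1/\la$ from the wall, where Hardy's inequality absorbs all errors. As a result, $z$ solves an $O(\eps)$ perturbation of the Stokes system, uniformly in $\la$. The use of smoothed correctors and flux potentials follows standard homogenization theory \cite{Sh}, and the perturbation argument in $L^r$ is that of Meyers \cite{Me}.

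\subsection{Construction of the flow and the effective coefficients}

\noindent$\bullet$\quad\textbf{A family of systems.}
Let $\fc=(\cN,Q,K,X)$ be a set of constant coefficients. Here $\cN$ is a linear map from trace-free matrices to stresses, $Q$ is a symmetric bilinear map from $\R^d\times\R^d$ to stresses, and $K,X$ are $d\times d$ matrices. For $U\in C^\infty_{c,\sigma}$ and $\sigma\geq0$ we consider
\begin{equation}\label{sys}
\begin{cases}
\partial_tu-\nabla\cdot(\cN\nabla u)+\nabla P=-\nabla\cdot Q(u,2U+\sigma u)+\rho\nabla\phi+h,\\
\partial_t\rho-\nabla\cdot(K\nabla\rho)=-\nabla\cdot\big(\rho(U+\sigma u)+(\bar n+\sigma\rho)X\nabla\zeta\big),\\
\partial_t\zeta-\nabla\cdot(K\nabla\zeta)=\rho-\zeta-(U+\sigma u)\cdot\nabla\zeta,
\end{cases}
\end{equation}
with $\nabla\cdot u=0$ and $u|_{\partial\Omega}=0$. Scalar equations always carry the no-flux condition: $\nabla\cdot G$ means the functional $\varphi\mapsto-\int_\Omega G\cdot\nabla\varphi$ on $C^\infty(\overline\Omega)$. We call $\fc$ \emph{isotropic} if
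\[
\cN\Gamma=\nu(\Gamma+\Gamma^T),\qquad Q(a,a)=\alpha\,a\otimes a,\qquad K=\kappa I,\qquad X=\chi I .
\]
For $s\ge0$, let $\fc(s)$ be the isotropic coefficients with
\begin{equation}\label{curve}
\frac\nu\alpha=\Big(1+\frac{2s}{d+2}\Big)^{\frac12},\qquad
\alpha=\Big(1+\frac{2s}{d+2}\Big)^{\frac1{d(d-1)}},\qquad
\kappa=\frac1\chi=\Big(1+\frac{2s}d\Big)^{\frac12}.
\end{equation}
For $\fc=\fc(0)$ and $\sigma=1$, system \eqref{sys} is \eqref{pert}.

Given $s_*>0$, let $\cU$ be the $\delta$-neighbourhood of the curve $\{\fc(s):0\le s\le s_*\}$. We work with $\fc\in\cU$ and $0\leq\eps\le\eps_0$. The numbers $\delta,\eps_0\in(0,1)$ depend only on $s_*$, $\Omega$ and $p$. They are chosen so small that the cell problems below are solvable and Lemma~\ref{lem:semi} applies.

\medskip
\noindent$\bullet$\quad\textbf{The cell flow.}
Give each of the $d$ coordinate vectors the weight $\frac2{d(d+2)}$, and each of the vectors $(1,\pm1,\dots,\pm1)$ the weight $\frac{d}{d+2}2^{1-d}$. The weights sum to one. The corresponding unit vectors $\omega$ have the same second and fourth moments as the uniform measure on the sphere. Indeed, the means of $\omega_1^4$ and $\omega_1^2\omega_2^2$ are $\frac3{d(d+2)}$ and $\frac1{d(d+2)}$, and the other moments follow by symmetry.

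For each such vector $k$, choose an orthonormal basis of $k^\perp$. Attach its elements to the wave vectors $k,2k,\dots,(d-1)k$, and divide the weight of $k$ equally among them. This gives finitely many triples $(k_m,e_m,q_m)$ consisting of a wave vector, a unit vector $e_m\perp k_m$ and a weight. The vectors $\pm k_m$ are distinct. With $\omega_m=k_m/|k_m|$ and $c_d=\frac1{(d-1)d(d+2)}$, and suppressing the index $m$, we have
\begin{equation}\label{mom}
\sum q\,e_ie_j=\frac{\delta_{ij}}d,\qquad
\sum q\,e_ie_j\omega_k\omega_l=c_d\big((d+1)\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}\big).
\end{equation}
This follows because $e\otimes e$, summed over a basis of $\omega^\perp$, is $I-\omega\otimes\omega$. Define
\[
V(y)=\eps\sum\sqrt{2q}\,|k|\,e\sin(k\cdot y),\qquad b(y)a=2Q(V(y),a).
\]
The field $V$ is odd and divergence free. Its potential $H$ satisfies $\av{|H|^2}=2\eps^2$.

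\medskip
\noindent$\bullet$\quad\textbf{The cell problems.}
All unknowns here are periodic in $y$ and have mean zero. For $\eps=0$ the problems are elliptic with constant coefficients and are solved by Fourier series. For $\eps\le\eps_0$ a Neumann series gives unique solutions, which are smooth by elliptic regularity.

For $a\in\R^d$, let $\Psi a$ and the pressure $\pi_a$ solve
\begin{equation}\label{cell1}
\nabla_y\cdot\Psi a=0,\quad\nabla_y\cdot\Sigma a=0,\qquad
\Sigma a:=\cN\nabla_y\Psi a-bJa-\pi_aI,\quad J:=I+\Psi .
\end{equation}
Since $V$ is odd, uniqueness shows that $\Psi$ is even and $\Sigma$ is odd. In particular,
\begin{equation}\label{parity}
\av\Sigma=0 .
\end{equation}
Let $\Theta a$ be the potential of $\Psi a$. The functions $\Psi,\Theta,\Sigma$ are $O(\eps)$ in every $C^k$.

Next let $\Gamma$ be a trace-free matrix, $W(x)=\Gamma x$, and let $G(y)$ be a smooth stress. Let $w=w[\Gamma,G]$ and $\pi_1$ solve
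\begin{equation}\label{cell2}
\begin{gathered}
\nabla_y\cdot w+\nabla_x\cdot(\Psi W)=0,\qquad\nabla_y\cdot\Sigma_1+\nabla_x\cdot(\Sigma W)=0,\\
\Sigma_1:=\cN(J\Gamma+\nabla_yw)-bw-G-\pi_1I .
\end{gathered}
\end{equation}
This is solvable because of \eqref{parity} and $\av\Psi=0$. Finally, for $a\in\R^d$ and a smooth vector field $G(y)$, let $\psi=\psi[a,G]$ solve
\begin{equation}\label{cell3}
\nabla_y\cdot\Sigma_2=0,\qquad\Sigma_2:=(K+H)(a+\nabla_y\psi)-G,
\end{equation}
and put $Ma=a+\nabla_y\psi[a,0]$. We define linear maps $\cT_1,\cT_2$ and new coefficients $\Phi_\eps(\fc)=\fc'=(\cN',Q',K',X')$ by
\begin{equation}\label{eff}
\begin{aligned}
\av{\Sigma_1}&=\cN'\Gamma-\cT_1G,&\qquad Q'(a,a')&=\cT_1[Q(Ja,Ja')],\\
\av{\Sigma_2}&=K'a-\cT_2G,& X'a&=\cT_2[XMa].
\end{aligned}
\end{equation}
The field $Ja$ is divergence free with mean $a$, and $Ma'-a'$ is a gradient. Hence
\begin{equation}\label{transport}
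\cT_2[Ja]=a,\qquad\av{Ja\cdot Ma'}=a\cdot a' .
\end{equation}

\medskip
\noindent$\bullet$\quad\textbf{Adding one scale.}
For large $\la$, let $\eta_\la\in C_c^\infty(\Omega)$ equal $1$ outside the strip $\Omega_\la=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\le2/\la\}$, with $|\nabla^j\eta_\la|\le C_j\la^j$ for $j\geq0$. Given $U'\in C^\infty_{c,\sigma}$, set
\begin{equation}\label{Ula}
U_\la=V_\la+W_\la,\qquad V_\la=\nabla\cdot\big(\eta_\la H(\la x)\big),\qquad
W_\la=U'+\la^{-1}\nabla\cdot\big(\Theta(\la x)U'\big).
\end{equation}
These fields belong to $C^\infty_{c,\sigma}$. We have $|V_\la|\le C\eps\la$, and $V_\la=\la V(\la x)$ outside $\Omega_\la$. Also $W_\la=J(\la x)U'+O(\la^{-1})$ uniformly.

\subsection{Main steps of the proof}

Let $E(t)$ be the semigroup on $\XX$ formed by the Stokes semigroup and two copies of the Neumann heat semigroup. It is a contraction for the equivalent norm $\|Z\|_*=\sup_{t\ge0}\|E(t)Z\|$. Fix $A\ge1$ and put $T=1/A$. Let $R=C(\Omega,p)A\geq A$ be such that \eqref{data} implies $|\bar n|\le R$ and $\|Z(0)\|_*\le R$. The following property will pass from one scale to the next.

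\begin{definition}\label{def}
A pair $(\fc,U)$ is \emph{$\gamma$-contracting} if there are a constant $C$ and an equivalent norm $\tn\cdot\le\|\cdot\|_*$ on $\XX$ such that, whenever
\begin{equation}\label{adm}
0\le\sigma\le R,\qquad|\bar n|\le R,\qquad\|h\|_{L^\infty(0,T;L^p)}\le1,\qquad\tn{Z(0)}\le1,
\end{equation}
the solution of \eqref{sys} exists on $[0,T]$ and satisfies $\sup_{[0,T]}\|Z\|\le C$ and $\tn{Z(T)}\le\gamma$.
\end{definition}

\noindent\textbf{Step 1. Growth of the effective coefficients.} The iterates of $\Phi_\eps$ follow the curve \eqref{curve}.

\begin{proposition}\label{p1}
Let $s_*>0$. If $N$ is large enough and $\eps=(s_*/N)^{1/2}$, then the coefficients $\fc_0=\fc(0)$, $\fc_{j+1}=\Phi_\eps(\fc_j)$ are defined for $j<N$, and $|\fc_j-\fc(j\eps^2)|<\delta$ for $0\le j\le N$.
\end{proposition}

\noindent\textbf{Step 2. The last effective system.} Far along the curve, no stirring is needed.

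\begin{proposition}\label{p2}
There is $\Lambda=\Lambda(\Omega,p,\phi)$ with the following property. If $s_*=\frac{d+2}2\Lambda^2R^2$ and $|\fc-\fc(s_*)|<\delta$, then $(\fc,0)$ is $\frac14$-contracting.
\end{proposition}

\noindent\textbf{Step 3. Nonlinear homogenization.} One step of $\Phi_\eps$ can be traded for one scale of eddies.

\begin{proposition}\label{p3}
Let $\eps\le\eps_0$, and let $\fc$ and $\fc'=\Phi_\eps(\fc)$ belong to $\cU$. If $(\fc',U')$ is $\gamma'$-contracting and $\gamma>\gamma'$, then $(\fc,U_\la)$ is $\gamma$-contracting for all sufficiently large $\la$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $s_*$ from Proposition~\ref{p2}, and then $N$ from Proposition~\ref{p1} with $\eps\le\eps_0$. The pair $(\fc_N,0)$ is $\frac14$-contracting. Apply Proposition~\ref{p3} with $\fc=\fc_{N-1},\dots,\fc_0$ in turn, increasing $\gamma$ by $\frac1{12N}$ each time. We obtain $U\in C^\infty_{c,\sigma}$ such that $(\fc(0),U)$ is $\frac13$-contracting.

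Let $Z$ solve \eqref{pert} with data satisfying \eqref{data}, and put
\[
\sigma_k=\max\{\tn{Z(kT)},\|h\|_{L^\infty L^p}\}.
\]
Then $\sigma_0\le R$. If $0<\sigma_k\le R$, the function $Z(kT+\cdot)/\sigma_k$ solves \eqref{sys} with $\sigma=\sigma_k$ and force $h(kT+\cdot)/\sigma_k$, and \eqref{adm} holds. Hence $Z$ exists on $[kT,(k+1)T]$, is bounded there by $C\sigma_k$, and satisfies $\tn{Z((k+1)T)}\le\sigma_k/3$. If $\sigma_k=0$, the solution vanishes from then on. By induction,
\[
\sigma_k\le\max\{3^{-k}\tn{Z(0)},\|h\|_{L^\infty L^p}\}.
\]
Since $3>e$ and $T=1/A$, this proves global existence and \eqref{decay}.

If $U'=\nabla\cdot\cH'$ in \eqref{Ula}, then $U_\la=\nabla\cdot\cH_\la$ with
\[
\cH_\la=\cH'+\eta_\la H(\la x)+\la^{-1}\Theta(\la x)U'.
\]
As $\av H=0$, we have $\|\cH_\la\|_2^2\to\|\cH'\|_2^2+2\eps^2|\Omega|$. Taking each $\la$ large enough gives $\|\cH\|_2^2\le3|\Omega|s_*\le C_0^2A^2$.
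\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $U$ be given by Theorem~\ref{thm} with $C_1A$ in place of $A$. Let $\theta:\R\to[0,1]$ be smooth, with $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$. For $0<t_1\le t_0$ put
\[
\tilde U(t)=\theta(t/t_1)U,\qquad f=\partial_t\tilde U+\tilde U\cdot\nabla\tilde U-\Delta\tilde U.
\]
Then $Z=(v-\tilde U,\rho,\zeta)$ solves \eqref{pert} with the drift $\tilde U$, and $\|\tilde U(t)\|_p\le\|U\|_p$. By the local theory in Section~\ref{s33}, $Z$ exists on $[0,t_1]$ and satisfies $\|Z\|\le\|Z(0)\|_*+1$ there, provided $t_1$ is small in terms of $A$ and $\|U\|_p$. For a suitable $C_1=C_1(\Omega,p)$, the theorem therefore applies from time $t_1$ on.
\end{proof}

\section{Preliminaries}\label{s3}

In this section, constants may depend on $\Omega$, $p$ and $s_*$. They do not depend on $\la$, $\eps$ or $\fc\in\cU$.

\subsection{Classical resolvent estimates}

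Let $\mathcal S=\{\mu\in\mathbb C:|\arg\mu|\le3\pi/4\}\cup\{0\}$ and $\mu_+=1+|\mu|$.

\begin{lemma}\label{lem:cl}
Let $1<r<\infty$, $\mu\in\mathcal S$ and $F,G\in L^r$. The Stokes problem
\[
\mu z-\Delta z+\nabla\pi=F-\nabla\cdot G
\]
has a unique weak solution $z\in W^{1,r}_{0,\sigma}$, and with $C=C(\Omega,r)$,
\begin{equation}\label{res}
\mu_+\|z\|_r+\mu_+^{1/2}\|\nabla z\|_r\le C\big(\|F\|_r+\mu_+^{1/2}\|G\|_r\big).
\end{equation}
The same holds for the scalar no-flux problem $\mu z-\Delta z=F-\nabla\cdot G$, with $F$ and $z\in W^{1,r}$ of mean zero. If $G=0$, then also $\|z\|_{W^{2,r}}\le C\|F\|_r$.
\end{lemma}

\begin{proof}
Let $L$ be the Stokes operator on $L^r_\sigma$, or the Neumann operator $-\Delta$ on functions of mean zero. It is known that $L$ is invertible, that $D(L)\subset W^{2,r}$, and that $\|(\mu+L)^{-1}\|\le C/\mu_+$ on $\mathcal S$. Moreover, $D(L^{1/2})$ is the $W^{1,r}$ space in the statement. See \cite{G81,G85} for the Stokes operator and \cite{Agm,S71,S72} for the Laplacian. By duality, $G\mapsto L^{-1/2}\nabla\cdot G$ is bounded on $L^r$. The lemma follows from $\|L^a(\mu+L)^{-1}\|\le C\mu_+^{a-1}$ for $a=0,\frac12,1$.
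\end{proof}

\subsection{Estimates uniform in the scale}

Put $b_\la u=2Q(V_\la,u)$ and $K_\la=K+\eta_\la H(\la x)$. Since $\eta_\la H(\la x)$ is antisymmetric and compactly supported,
\[
\nabla\cdot(K\nabla\rho-\rho V_\la)=\nabla\cdot(K\nabla\rho)-V_\la\cdot\nabla\rho=\nabla\cdot(K_\la\nabla\rho).
\]
For the scalars, the fine flow is therefore an $O(\eps)$ change of the diffusion matrix. The next lemma is the substitute for the velocity.

For $z\in L^r(\Omega)$, extend $z$ by zero, mollify it at scale $1/\la$, and multiply by $\eta_\la$. Call the result $\tilde z$, and define
\[
\cJ_\la z=z+\la^{-1}\nabla\cdot\big(\Theta(\la x)\tilde z\big).
\]

\begin{lemma}\label{lem:nf}
Let $r\in\{p/2,p\}$. Then $\|\cJ_\la z-z\|_r\le C\eps\|z\|_r$, and for small $\eps$ the map $\cJ_\la$ is a bijection of $W^{1,r}_{0,\sigma}$. There is a linear map $\mathcal E_\la$ such that, for $z\in W^{1,r}_{0,\sigma}$ and modulo gradients,
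\begin{equation}\label{nf}
\nabla\cdot(\cN\nabla\cJ_\la z-b_\la\cJ_\la z)=\nabla\cdot(\cN\nabla z+\mathcal E_\la z),\qquad\|\mathcal E_\la z\|_r\le C\eps\|\nabla z\|_r .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\tilde z\|_r+\la^{-1}\|\nabla\tilde z\|_r\le C\|z\|_r$ and, pointwise,
\begin{equation}\label{Jz}
\begin{aligned}
\cJ_\la z-z&=\Psi(\la x)\tilde z+O(\eps\la^{-1}|\nabla\tilde z|),\\
\nabla(\cJ_\la z-z)&=\la(\nabla_y\Psi)(\la x)\tilde z+O(\eps|\nabla\tilde z|+\eps\la^{-1}|\nabla^2\tilde z|).
\end{aligned}
\end{equation}
The first line gives the $L^r$ bound, so $\cJ_\la$ is invertible on $L^r_\sigma$. Since $\cJ_\la-I$ takes values in $C^\infty_{c,\sigma}$, the map $\cJ_\la$ is also a bijection of $W^{1,r}_{0,\sigma}$.

Now let $z\in W^{1,r}_{0,\sigma}$. Hardy's inequality gives $\la\|z\|_{L^r(\Omega_\la)}\le C\|\nabla z\|_r$. Together with the usual mollifier bounds, this yields
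\begin{equation}\label{hardy}
\la\|z-\tilde z\|_r+\la\|\tilde z\|_{L^r(\Omega_\la)}+\|\nabla\tilde z\|_r+\la^{-1}\|\nabla^2\tilde z\|_r\le C\|\nabla z\|_r .
\end{equation}
Write $\approx$ for equality of stresses up to a term that is linear in $z$ and has $L^r$ norm at most $C\eps\|\nabla z\|_r$. Recall that $|b_\la|\le C\eps\la$, and that $b_\la=\la b(\la x)$ outside $\Omega_\la$. Thus \eqref{Jz} and \eqref{hardy} give $b_\la\cJ_\la z\approx\la(bJ)(\la x)\tilde z$. By \eqref{cell1},
\[
\cN\nabla\cJ_\la z-b_\la\cJ_\la z-\cN\nabla z\approx\la\Sigma(\la x)\tilde z .
\]
Each row of $\Sigma a$ is divergence free and, by \eqref{parity}, has mean zero. Hence $(\Sigma a)_{ij}=\partial_{y_k}(\Xi a)_{ijk}$, where $\Xi=O(\eps)$ is antisymmetric in $j,k$. Using \eqref{hardy} again,
\[
\la(\Sigma(\la x)\tilde z)_{ij}\approx\partial_k\big(\Xi(\la x)\tilde z\big)_{ijk}.
\]
The last stress is smooth and compactly supported, and its divergence vanishes by antisymmetry. This proves \eqref{nf}.
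\end{proof}

Let $L_\la$ be the operator on $\XX$ defined weakly by
\[
L_\la Z=\big(-\nabla\cdot(\cN\nabla u-b_\la u)+\nabla P,\ -\nabla\cdot(K_\la\nabla\rho),\ -\nabla\cdot(K_\la\nabla\zeta)\big).
\]
A \emph{source} is a quadruple $Y=(F_1,G_1,G_2,F_3)\in L^{p/2}$. It represents the right-hand side
\[
\cI Y=\Big(F_1-\nabla\cdot G_1,\ -\nabla\cdot G_2,\ F_3-|\Omega|^{-1}\textstyle\int_\Omega F_3\Big).
\]

\begin{lemma}\label{lem:semi}
Let $\delta$ and $\eps_0$ be small, and let $\mu\in\mathcal S$.
\begin{enumerate}
\item[(i)] For $r\in\{p/2,p\}$, each component of $\mu+L_\la$ is uniquely solvable with right-hand side $F-\nabla\cdot G$ as in Lemma~\ref{lem:cl}. Estimate \eqref{res} holds for $z=\cJ_\la^{-1}u$, $z=\rho$ and $z=\zeta$ respectively.
\item[(ii)] The operator $-L_\la$ generates an analytic semigroup $S_\la(t)$ on $\XX$, and for some $a_0>0$,
\begin{equation}\label{semi}
\|S_\la(t)Z\|\le Ce^{-a_0t}\|Z\|,\qquad\|S_\la(t)\cI Y\|\le Ct^{-\beta}e^{-a_0t}\|Y\|_{p/2}.
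\end{equation}
\end{enumerate}
There is $\delta_0=\delta_0(\Omega,p)$ such that $C$ and $a_0$ depend only on $\Omega$ and $p$ if $\eps=0$ and $(\cN,K)$ is within $\delta_0$ of its value in $\fc(0)$. We always take $\delta\le\delta_0$.
\end{lemma}

\begin{proof}
Let $\fc$ be within $\delta$ of $\fc(s)$, whose viscosity is $\nu$. By Lemma~\ref{lem:nf}, the velocity equation for $u=\cJ_\la z$ is equivalent to
\[
\mu z-\nu\Delta z+\nabla\pi=F-\mu(\cJ_\la z-z)-\nabla\cdot\big(G-\cN\nabla z+\nu(\nabla z+\nabla z^T)-\mathcal E_\la z\big).
\]
The terms involving $z$ on the right contribute at most
\[
C(\eps+\delta)\big(\mu_+\|z\|_r+\mu_+^{1/2}\|\nabla z\|_r\big)
\]
to the right side of \eqref{res}. Lemma~\ref{lem:cl} and the contraction principle give (i) for the velocity. The scalar case is the same, since $|K_\la-\kappa I|\le C(\eps+\delta)$.

Let $\mathcal R=(\mu+L_\la)^{-1}$. We claim that
\begin{equation}\label{res2}
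\|\mathcal RZ\|\le C\mu_+^{-1}\|Z\|,\qquad\|\mathcal R\cI Y\|\le C\mu_+^{\beta-1}\|Y\|_{p/2}.
\end{equation}
For the first two components, the first bound is (i) with $r=p$. The second follows from (i) with $r=p/2$ and the Gagliardo--Nirenberg inequality
\[
\|z\|_p\le C\|z\|_{p/2}^{1-d/p}\|z\|_{W^{1,p/2}}^{d/p}.
\]
For the third component, the first bound follows from (i) when $|\mu|\le1$. When $|\mu|\geq1$, we apply (i) to the identity $\mu\mathcal R\zeta=\zeta+\mathcal R\nabla\cdot(K_\la\nabla\zeta)$. For the second bound, write the mean-zero part of $F_3$ as $\mu_+g-\Delta g$, with the no-flux condition on $g$. Lemma~\ref{lem:cl} and the same interpolation give
\[
\mu_+\|g\|_p+\mu_+^{1/2}\|\nabla g\|_p\le C\mu_+^{d/(2p)}\|F_3\|_{p/2}.
\]
Now use (i) with $r=p$, $F=\mu_+g$ and $G=\nabla g$. This proves \eqref{res2}.

Thus $L_\la$ is sectorial, and it is densely defined because $\XX$ is reflexive. By the resolvent identity, \eqref{res2} extends to $\mathcal S-a_0$ for a small $a_0>0$. The contour integral $S_\la(t)=\frac1{2\pi i}\int e^{\mu t}\mathcal R\,d\mu$, which also defines $S_\la(t)\cI$, gives \eqref{semi}. The last assertion is the case $s=\eps=0$ of this proof.
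\end{proof}

\subsection{Mild solutions}\label{s33}

When $\eps=0$ the semigroup does not depend on $\la$, and we denote it by $S(t)$. By \eqref{res} with $r=p$, each of its components satisfies
\begin{equation}\label{smooth}
\|\nabla S(t)F\|_p+\|S(t)\nabla\cdot G\|_p\le Ct^{-1/2}(\|F\|_p+\|G\|_p).
\end{equation}
We identify $h$ with $(\mathbb Ph,0,0)\in\XX$. A \emph{solution} of \eqref{sys} is a continuous $\XX$-valued function with
\begin{equation}\label{mild}
Z(t)=S(t)Z(0)+\int_0^tS(t-\tau)\big(\cI Y_{\fc,U}(Z)+h\big)(\tau)\,d\tau,
\end{equation}
where the source $Y_{\fc,U}(Z)$ has the components
\begin{equation}\label{Y}
\begin{aligned}
F_1&=\rho\nabla\phi,&G_1&=Q(u,2U+\sigma u),\\
F_3&=\rho-\zeta-(U+\sigma u)\cdot\nabla\zeta,\quad&G_2&=\rho(U+\sigma u)+(\bar n+\sigma\rho)X\nabla\zeta .
\end{aligned}
\end{equation}
The map $Y_{\fc,U}:\XX\to L^{p/2}$ is Lipschitz on bounded sets, with constants that involve $U$ only through $\|U\|_p$. Since $\beta<1$, the contraction principle gives a unique local solution. It continues as long as $\|Z(t)\|$ stays bounded.

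For $U=U_\la$, the drift $V_\la$ may be moved into the generator:
\begin{equation}\label{mild2}
Z(t)=S_\la(t)Z(0)+\int_0^tS_\la(t-\tau)\big(\cI Y_{\fc,W_\la}(Z)+h\big)(\tau)\,d\tau .
\end{equation}
Indeed, $B=Y_{\fc,U_\la}-Y_{\fc,W_\la}$ is a bounded linear map from $\XX$ to $L^{p/2}$. The resolvent identity reads $S_\la=S+(S_\la\cI B)*S$, with convolution in time, and this turns \eqref{mild} into \eqref{mild2}.

\section{Proof of Proposition \ref{p1}}\label{s4}

Since $\av{H\nabla_y\psi}=-\av{V\psi}$, the definitions \eqref{eff} give
\begin{align*}
\cN'\Gamma-\cN\Gamma&=-\av{b\,w[\Gamma,0]},\\
Q'(a,a)-Q(a,a)&=\av{Q(\Psi a,\Psi a)}+\av{b\,w[0,Q(Ja,Ja)]},\\
K'a-Ka&=-\av{V\psi[a,0]},\\
X'a-Xa&=\av{V\psi[0,XMa]}.
\end{align*}
Each average is a product of two factors that vanish at $\eps=0$. Expanding the Neumann series, we get
\begin{equation}\label{euler}
\Phi_\eps(\fc)=\fc+\eps^2\mathfrak F(\fc)+O(\eps^3)
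\end{equation}
uniformly on $\cU$. The map $\mathfrak F$ is smooth on $\overline\cU$, because it involves only finitely many Fourier modes. We compute it at an isotropic point.

\medskip
\noindent\underline{\textbf{I. Diffusivity and sensitivity.}}
Up to $O(\eps^2)$, equation \eqref{cell3} gives $\kappa\Delta\psi[a,0]=V\cdot a$ and $\psi[0,XMa]=\frac\chi\kappa\psi[a,0]$. By \eqref{mom}, $\av{V\psi[a,0]}=-\frac{\eps^2}{d\kappa}a+O(\eps^3)$. Hence
\begin{equation}\label{dK}
K'=\Big(\kappa+\frac{\eps^2}{d\kappa}\Big)I+O(\eps^3),\qquad X'=\Big(\chi-\frac{\eps^2\chi}{d\kappa^2}\Big)I+O(\eps^3).
\end{equation}

\noindent\underline{\textbf{II. The inertial term.}}
Let $D_a=\frac\alpha\nu(-\Delta_y)^{-1}a\cdot\nabla_y$, which is skew-adjoint. For a divergence-free field $g$ we have $\nabla\cdot2Q(a,g)=\alpha\,a\cdot\nabla g$ modulo gradients. So, up to $O(\eps^2)$,
\begin{equation}\label{Psi1}
\Psi a=-D_aV=-\frac{\eps\alpha}\nu\sum\sqrt{2q}\,(\omega\cdot a)\,e\cos(k\cdot y),\qquad w[0,Q(Ja,Ja)]=D_a^2V .
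\end{equation}
Up to $O(\eps^3)$, the difference $Q'(a,a)-Q(a,a)$ therefore equals
\[
\av{Q(D_aV,D_aV)}+2\av{Q(V,D_a^2V)}=-\av{Q(D_aV,D_aV)}=-\frac{\eps^2\alpha^3}{\nu^2}\sum q\,(\omega\cdot a)^2e\otimes e .
\]
By \eqref{mom}, the last sum is $c_d((d+1)|a|^2I-2a\otimes a)$. Multiples of $I$ are discarded, so
\begin{equation}\label{dQ}
Q'(a,a)=\Big(\alpha+2c_d\frac{\eps^2\alpha^3}{\nu^2}\Big)a\otimes a+O(\eps^3).
\end{equation}

\noindent\underline{\textbf{III. Viscosity.}}
Let $w=w[\Gamma,0]$ and $W=\Gamma x$. To first order in $\eps$, system \eqref{cell2} reads
\[
\nu\Delta_yw+2\nu\,\partial_{x_j}\partial_{y_j}(\Psi W)-\alpha\Gamma V=\nabla_y\pi,\qquad\nabla_y\cdot w=-\nabla_x\cdot(\Psi W).
\]
Insert \eqref{Psi1} and write $w=-\frac{\eps\alpha}\nu\sum\sqrt{2q}\,|k|^{-1}\xi\sin(k\cdot y)$, with one vector $\xi$ for each mode. The first equation says that $\xi+2(\omega\cdot\Gamma\omega)e-\Gamma e$ is parallel to $\omega$. The second says that $\omega\cdot\xi=-\omega\cdot\Gamma e$. Consequently,
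\begin{equation}\label{dN}
\begin{gathered}
\xi=\Gamma e-2(\omega\cdot\Gamma e)\omega-2(\omega\cdot\Gamma\omega)e,\\
\cN'\Gamma-\cN\Gamma=\frac{\eps^2\alpha^2}\nu\sum q\,(\xi\otimes e+e\otimes\xi)+O(\eps^3).
\end{gathered}
\end{equation}
Using \eqref{mom}, $\operatorname{tr}\Gamma=0$ and $\frac1d=c_d(d^2+d-2)$, we find
\begin{align*}
\sum q\,\xi\otimes e&=\frac\Gamma d-2c_d\big((d+1)\Gamma-\Gamma^T\big)+2c_d(\Gamma+\Gamma^T)\\
&=c_d\big((d^2-d-2)\Gamma+4\Gamma^T\big).
\end{align*}
Therefore
\begin{equation}\label{dnu}
\cN'\Gamma=\Big(\nu+c_d(d^2-d+2)\frac{\eps^2\alpha^2}\nu\Big)(\Gamma+\Gamma^T)+O(\eps^3).
\end{equation}

\noindent\underline{\textbf{IV. Iteration.}}
By \eqref{dK}, \eqref{dQ} and \eqref{dnu}, the field $\mathfrak F$ is tangent to the isotropic coefficients. On them, the equation $\dot\fc=\mathfrak F(\fc)$ is
\[
\dot\nu=c_d(d^2-d+2)\frac{\alpha^2}\nu,\qquad\dot\alpha=2c_d\frac{\alpha^3}{\nu^2},\qquad\dot\kappa=\frac1{d\kappa},\qquad\dot\chi=-\frac\chi{d\kappa^2}.
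\]
It follows that
\[
\frac d{ds}\frac{\nu^2}{\alpha^2}=\frac2{d+2},\qquad\frac d{ds}\log\alpha=\frac2{d(d-1)}\frac d{ds}\log\frac\nu\alpha,\qquad\frac d{ds}\kappa^2=\frac2d,\qquad\frac d{ds}(\chi\kappa)=0 .
\]
So \eqref{curve} is the solution starting from $\nu=\alpha=\kappa=\chi=1$.

Let $\Delta_j=|\fc_j-\fc(j\eps^2)|$. As long as $\Delta_j<\delta$, formula \eqref{euler} gives $\Delta_{j+1}\le(1+C\eps^2)\Delta_j+C\eps^3$. Hence $\Delta_{j+1}\le e^{Cs_*}\eps$ for $j<N$. This is less than $\delta$ when $N$ is large, which closes the induction.\qed

\section{Proof of Proposition \ref{p2}}\label{s5}

Here all constants depend only on $\Omega$, $p$ and $\phi$. Let $\nu,\alpha,\kappa,\chi$ be the parameters of $\fc(s_*)$. By \eqref{curve},
\[
\nu\ge\nu/\alpha\ge\Lambda R,\qquad\kappa\ge\Lambda R,\qquad|Q|\le C\alpha,\qquad|X|\le C .
\]
The pair $(\cN/\nu,K/\kappa)$ is within $\delta_0$ of its value in $\fc(0)$. We may therefore use \eqref{semi} with constants independent of $s_*$, after replacing $t$ by $\nu t$ for the velocity and by $\kappa t$ for the scalars. The time integrals of the kernels in \eqref{mild} are then at most $C/\nu$ and $C/\kappa$ respectively.

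Take $\tn\cdot=\|\cdot\|_*$, assume \eqref{adm}, and put $m(t)=\sup_{[0,t]}\|Z\|$. From \eqref{mild} and \eqref{Y} with $U=0$,
\begin{align*}
\|Z(t)\|&\le Ce^{-a_0\Lambda Rt}+\frac C\nu\big(\alpha Rm^2+m+1\big)+\frac C\kappa\big(Rm^2+Rm\big)\\
&\le C_2e^{-a_0\Lambda Rt}+\frac{C_2}\Lambda\big(1+m(t)\big)^2 ,
\end{align*}
with $C_2\geq1$. If $\Lambda>C_2(C_2+2)^2$, a continuity argument gives $m(t)\le C_2+1$, so the solution exists on $[0,T]$. Since $RT\ge1$,
\[
\|Z(T)\|_*\le C\big(e^{-a_0\Lambda}+\Lambda^{-1}\big).
\]
This is at most $\frac14$ for $\Lambda$ large.\qed

\section{Proof of Proposition \ref{p3}}\label{s6}

Fix $\fc$, $\eps$ and $U'$. Limits are taken along a sequence $\la\to\infty$, and constants are independent of $\la$. Let $S'(t)$ be the semigroup of Section~\ref{s33} for the coefficients $\fc'$. We compare an oscillating state $Z_\la=(u_\la,\rho_\la,\zeta_\la)$ with an effective state $Z=(u,\rho,\zeta)$ through
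\begin{align*}
d_\la(Z_\la,Z)={}&\|u_\la-J(\la x)u\|_p+\|\rho_\la-\rho\|_p\\
&+\|\zeta_\la-\zeta\|_p+\|\nabla\zeta_\la-M(\la x)\nabla\zeta\|_p .
\end{align*}
This is a seminorm on $\XX\times\XX$, bounded uniformly in $\la$.

\subsection{Convergence of the linear problem}

A \emph{two-scale source} is a source $Y(x,y)$ whose entries are finite sums of products of a function in $L^{p/2}(\Omega)$ and a function in $C^\infty(\mathbb T^d)$. Its effective value is
\[
\overline Y=(\av{F_1},\cT_1G_1,\cT_2G_2,\av{F_3}).
\]

\begin{lemma}\label{lem:lin}
Let $Z_\la\rightharpoonup Z$ weakly in $\XX$, and let $Y$ be a two-scale source. For every $t>0$,
\[
d_\la\big(S_\la(t)Z_\la,S'(t)Z\big)\to0,\qquad d_\la\big(S_\la(t)\cI Y(x,\la x),S'(t)\cI\overline Y\big)\to0 .
\]
\end{lemma}

\begin{proof}
By \eqref{res2} and dominated convergence in the contour integral, it suffices to prove the same statements for the resolvents at a fixed $\mu\in\mathcal S$.

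Call a sequence of right-hand sides \emph{negligible} if it is the sum of a weakly null sequence in $L^{p/2}$ and the divergence of a strongly null sequence in $L^p$. Since $p>d$, the space $L^{p/2}$ embeds compactly in the dual of $W^{1,p'}$. A negligible sequence therefore acts on test functions (of mean zero, in the scalar case) as the divergence of a strongly null sequence in $L^p$. By Lemma~\ref{lem:semi}(i), its contribution to the solution tends to zero in $\XX$.

We treat the three components separately. In each case the right-hand side is $F-\nabla\cdot[G(x,\la x)]$ up to a negligible sequence, with $F\in L^{p/2}$ fixed. For the third component, $G=0$. Let $W$ solve the corresponding effective problem. Then $W\in W^{1,r}$, where $r=p/2$ for the first two components and $r=p$ for the third.

Given $\vartheta>0$, approximate $W$ within $\vartheta$ in $W^{1,r}$ by $\tilde W$. We take $\tilde W\in C^\infty_{c,\sigma}$ for the velocity, and $\tilde W\in C^\infty(\overline\Omega)$ of mean zero for the scalars. Replace the $x$-dependent factors of $G$ by functions in $C_c^\infty(\Omega)$ that are within $\vartheta$ in $L^r$, and call the result $\tilde G$. We now build approximate solutions.

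\medskip
\noindent\underline{\textbf{I. The velocity.}}
Let $w(x,\cdot)=w[\nabla\tilde W(x),\tilde G(x,\cdot)]$, and let $\Sigma_1(x,y)$ be the stress in \eqref{cell2}. The field $w-\nabla_x\cdot(\Theta\tilde W)$ has mean zero in $y$. It is divergence free in $y$, by \eqref{cell2} and the antisymmetry of $\Theta$. Let $\Theta_1(x,y)$ be its potential, and set
\begin{align*}
\tilde w_\la&=\tilde W+\nabla\cdot\big[\la^{-1}\Theta(\la x)\tilde W+\la^{-2}\Theta_1(x,\la x)\big]\\
&=\big(J\tilde W+\la^{-1}w+\la^{-2}\nabla_x\cdot\Theta_1\big)(x,\la x).
\end{align*}
This field belongs to $C^\infty_{c,\sigma}$ and is supported in a fixed compact set, on which $b_\la=\la b(\la x)$ for large $\la$. Hence
\[
\cN\nabla\tilde w_\la-b_\la\tilde w_\la-\tilde G(x,\la x)=(\la\Sigma\tilde W+\Sigma_1)(x,\la x)+O(\la^{-1}).
\]
By \eqref{cell1} and \eqref{cell2}, the divergence of the first term on the right is $(\nabla_x\cdot\Sigma_1)(x,\la x)$. This converges weakly to $\nabla\cdot\av{\Sigma_1}$. Also $\tilde w_\la\rightharpoonup\tilde W$. Modulo gradients and a negligible sequence, we conclude that
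\begin{equation}\label{cons}
\mu\tilde w_\la-\nabla\cdot\big(\cN\nabla\tilde w_\la-b_\la\tilde w_\la-\tilde G(x,\la x)\big)=\mu\tilde W-\nabla\cdot\big(\cN'\nabla\tilde W-\cT_1\tilde G\big).
\end{equation}

\noindent\underline{\textbf{II. The scalars.}}
Let $\psi(x,\cdot)=\psi[\nabla\tilde W(x),\tilde G(x,\cdot)]$, with flux $\Sigma_2(x,y)$. Let $\tilde w_\la$ be $\tilde W+\la^{-1}\psi(x,\la x)$ minus its mean, and let $\Theta_2(x,y)$ be the potential of $\Sigma_2-\av{\Sigma_2}$. Since $|\Omega_\la|\to0$,
\[
K_\la\nabla\tilde w_\la-\tilde G(x,\la x)=\av{\Sigma_2}+\la^{-1}\nabla\cdot\big(\eta_\la\Theta_2(x,\la x)\big)+o(1)\quad\text{in }L^p .
\]
The middle term is compactly supported and divergence free, so it vanishes against gradients. As $\av{\Sigma_2}=K'\nabla\tilde W-\cT_2\tilde G$, we obtain the scalar analogue of \eqref{cons}.

\medskip
\noindent\underline{\textbf{III. Conclusion.}}
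The right side of \eqref{cons}, or of its analogue, equals $F+F_0-\nabla\cdot G_0$ with $\|F_0\|_r+\|G_0\|_r\le C\vartheta$. Moreover, $\|(G-\tilde G)(x,\la x)\|_r\le C\vartheta$. Let $w_\la$ be the exact solution. Lemma~\ref{lem:semi}(i) and the embedding $W^{1,p/2}\subset L^p$ give
\[
\limsup\|w_\la-\tilde w_\la\|_p\le C\vartheta.
\]
For the third component, the same bound holds in $W^{1,p}$.

For the velocity, $\tilde w_\la-J(\la x)\tilde W\to0$ uniformly. For the scalars, $\tilde w_\la-\tilde W\to0$ uniformly, and so does $\nabla\tilde w_\la-M(\la x)\nabla\tilde W$ when $G=0$. Letting $\vartheta\to0$ completes the proof.
\end{proof}

\subsection{Convergence of the nonlinear problem}

\begin{lemma}\label{lem:nl}
Let $\sigma_\la\to\sigma$ and $\bar n_\la\to\bar n$. Let $Z_\la(0)\rightharpoonup Z(0)$ in $\XX$, and let $h_\la\to h$ weakly-$*$ in $L^\infty(0,T;L^p)$. Suppose that the solution $Z$ of \eqref{sys} for $(\fc',U',\sigma,\bar n,h)$ exists on $[0,T]$. Then, for large $\la$, the solution $Z_\la$ for $(\fc,U_\la,\sigma_\la,\bar n_\la,h_\la)$ exists on $[0,T]$ and is bounded there uniformly in $\la$. Moreover, $d_\la(Z_\la(T),Z(T))\to0$.
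\end{lemma}

\begin{proof}
Let $Y^\sharp(t)$ be the two-scale source obtained from \eqref{Y} by replacing $U$, $u$ and $\nabla\zeta$ with $J(y)U'$, $J(y)u(t)$ and $M(y)\nabla\zeta(t)$. By \eqref{eff} and \eqref{transport},
\[
\overline{Y^\sharp(t)}=Y_{\fc',U'}(Z(t)).
\]
Put $g_\la(t)=d_\la(Z_\la(t),Z(t))$. Then $\|Z_\la\|\le C+g_\la$. H\"older's inequality gives
\[
\|Y_{\fc,W_\la}(Z_\la)-Y^\sharp(x,\la x)\|_{p/2}\le C(1+g_\la)(g_\la+o_\la),
\]
where $o_\la=|\sigma_\la-\sigma|+|\bar n_\la-\bar n|+\la^{-1}$. We compare \eqref{mild2} for $Z_\la$ with \eqref{mild} for $Z$. By \eqref{semi}, as long as $Z_\la$ exists,
\begin{equation}\label{gron}
g_\la(t)\le r_\la(t)+C\int_0^t(t-\tau)^{-\beta}(1+g_\la)g_\la\,d\tau,
\end{equation}
where
\begin{align*}
r_\la(t)={}&Co_\la+d_\la\big(S_\la(t)Z_\la(0),S'(t)Z(0)\big)\\
&+\int_0^td_\la\big(S_\la(t-\tau)\cI Y^\sharp(\tau,x,\la x),\,S'(t-\tau)\cI\overline{Y^\sharp(\tau)}\big)\,d\tau\\
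&+\int_0^td_\la\big(S_\la(t-\tau)h_\la(\tau),\,S'(t-\tau)h_\la(\tau)\big)\,d\tau\\
&+C\Big\|\int_0^tS'(t-\tau)(h_\la-h)(\tau)\,d\tau\Big\| .
\end{align*}
By \eqref{semi}, $r_\la\le r_*$ on $[0,T]$ for a constant $r_*$. We claim that $r_\la(t)\to0$ for each $t>0$.

For the first two lines, this follows from Lemma~\ref{lem:lin} and dominated convergence. For the third line, note that $S'(\tau)$ is compact on $L^p_\sigma$ for $\tau>0$, by \eqref{smooth}. Applying Lemma~\ref{lem:lin} to weakly convergent subsequences shows that
\[
\sup_{\|F\|_p\le1}d_\la\big(S_\la(\tau)(\mathbb PF,0,0),\,S'(\tau)(\mathbb PF,0,0)\big)\to0 ,
\]
so dominated convergence applies again. For the last line, \eqref{smooth} shows that the Duhamel integral is bounded from $L^4(0,T;L^p)$ into $W^{1,p}$. It is therefore compact into $L^p$, and the claim follows.

As long as $g_\la\le r_*+1$, inequality \eqref{gron} and the singular Gronwall lemma \cite[Lemma 7.1.1]{Hen} give
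\[
g_\la(t)\le r_\la(t)+C\int_0^t(t-\tau)^{-\beta}r_\la(\tau)\,d\tau .
\]
We have $r_\la\to0$ in $L^a(0,T)$ for every finite $a$. By H\"older's inequality, the last integral tends to zero uniformly on $[0,T]$. For large $\la$, the function $g_\la$ therefore never reaches $r_*+1$. Hence $Z_\la$ exists and is uniformly bounded on $[0,T]$, and $g_\la(T)\to0$.
\end{proof}

\subsection{The contraction property}

The correctors enlarge the norm $\|\cdot\|$, so we need a norm that gives little weight to fine oscillations. Put $E_\la=E(1/\la)$.

\begin{lemma}\label{lem:E}
If $Z_\la\rightharpoonup Z$ in $\XX$, then $E_\la Z_\la\rightharpoonup Z$. If $d_\la(Z_\la,Z)\to0$, then $E_\la Z_\la\to Z$ strongly.
\end{lemma}

\begin{proof}
The operators $E_\la$ are uniformly bounded on $\XX$, and the adjoint semigroups are strongly continuous in $L^{p'}$. This gives the first statement.

For the second, it suffices to show that $E_\la(Z_\la-Z)\to0$. The density component is clear. Approximate $u$ in $L^p$ by $\tilde u\in C^\infty_{c,\sigma}$, and $\zeta$ in $W^{1,p}$ by $\tilde\zeta\in C^\infty(\overline\Omega)$, both within $\vartheta$. Up to errors of size $C\vartheta+o(1)$ in $\XX$, and up to an additive constant in the second formula,
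\[
u_\la-u=\la^{-1}\nabla\cdot\big(\Theta(\la x)\tilde u\big),\qquad\zeta_\la-\zeta=\la^{-1}\psi[\nabla\tilde\zeta(x),0](\la x).
\]
By \eqref{smooth}, $E_\la$ maps these two terms to terms of size $O(\la^{-1/2})$ in $\XX$. Now let $\vartheta\to0$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Proposition \ref{p3}]
Let $\tn\cdot'$ be the norm for $(\fc',U')$. Choose $m_0\in(0,1]$ such that
\[
m_0(1+\|J\|_\infty+\|M\|_\infty)\|Z\|\le\tn Z'\qquad\text{for all }Z\in\XX,
\]
and define
\[
\tn Z_\la=\max\big\{\tn{E_\la Z}',\ m_0\|Z\|\big\}.
\]
This is an equivalent norm. It is at most $\|Z\|_*$, because $E_\la$ is a contraction for $\|\cdot\|_*$. We claim that, for all large $\la$, the pair $(\fc,U_\la)$ satisfies Definition~\ref{def} with this norm and with the constant $C=\la$.

Otherwise there is a sequence $\la\to\infty$ with parameters $\sigma_\la,\bar n_\la,h_\la$ and data $Z_\la(0)$ that satisfy \eqref{adm} but violate the conclusion. Since $\|Z_\la(0)\|\le1/m_0$, we may pass to a subsequence along which the parameters and data converge as in Lemma~\ref{lem:nl}. By Lemma~\ref{lem:E} and weak lower semicontinuity,
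\[
\tn{Z(0)}'\le\liminf\tn{E_\la Z_\la(0)}'\le1 .
\]
The limits thus satisfy \eqref{adm} for $(\fc',U')$. Hence the effective solution $Z$ exists on $[0,T]$, and $\tn{Z(T)}'\le\gamma'$.

By Lemma~\ref{lem:nl}, the solutions $Z_\la$ exist and are uniformly bounded on $[0,T]$ for large $\la$, and $d_\la(Z_\la(T),Z(T))\to0$. Lemma~\ref{lem:E} and the choice of $m_0$ then give
\[
\limsup\tn{Z_\la(T)}_\la\le\tn{Z(T)}'\le\gamma'<\gamma .
\]
So the conclusion does hold for large $\la$ in the subsequence. This contradiction proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agm} S.~Agmon, On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems, Comm. Pure Appl. Math. 15 (1962), 119--147.

\bibitem{Ag} A.~Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140, 2026.

\bibitem{ABL} A.~Agresti, F.~Butori and E.~Luongo, Global smooth solutions by high mode Lie-transport noise for logarithmically hyperdissipative Navier--Stokes equations, arXiv:2606.28575, 2026.

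\bibitem{AV} S.~Armstrong and V.~Vicol, Anomalous diffusion by fractal homogenization, Ann. PDE 11 (2025), Paper No. 2.

\bibitem{BH} J.~Bedrossian and S.~He, Suppression of blow-up in Patlak--Keller--Segel via shear flows, SIAM J. Math. Anal. 49 (2017), 4722--4766.

\bibitem{BSW} J.~Burczak, L.~Sz\'ekelyhidi Jr. and B.~Wu, Anomalous dissipation and Euler flows, arXiv:2310.02934, 2023.

\bibitem{CC} V.~Calvez and L.~Corrias, The parabolic--parabolic Keller--Segel model in $\R^2$, Commun. Math. Sci. 6 (2008), 417--447.

\bibitem{CCWZ} X.~Chen, S.~Cui, W.~Wang and Y.~Zhang, Blow-up suppression for the 2D parabolic-parabolic Patlak--Keller--Segel--Navier--Stokes system, arXiv:2610.41507, 2026.

\bibitem{CWWW} S.~Cui, L.~Wang, W.~Wang and J.~Wei, On the sharp critical mass threshold for the 3D Patlak--Keller--Segel--Navier--Stokes system via Couette flow, arXiv:2506.10578, 2025.

\bibitem{DF} B.~Dubrulle and U.~Frisch, Eddy viscosity of parity-invariant flow, Phys. Rev. A 43 (1991), 5355--5364.

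\bibitem{FHLN} F.~Flandoli, M.~Hofmanov\'a, D.~Luo and T.~Nilssen, Global well-posedness of the 3D Navier--Stokes equations perturbed by a deterministic vector field, Ann. Appl. Probab. 32 (2022), 2568--2586.

\bibitem{FL} F.~Flandoli and D.~Luo, High mode transport noise improves vorticity blow-up control in 3D Navier--Stokes equations, Probab. Theory Related Fields 180 (2021), 309--363.

\bibitem{FNS} D.~Forster, D.~R. Nelson and M.~J. Stephen, Large-distance and long-time properties of a randomly stirred fluid, Phys. Rev. A 16 (1977), 732--749.

\bibitem{FSS} U.~Frisch, Z.~S. She and P.~L. Sulem, Large-scale flow driven by the anisotropic kinetic alpha effect, Phys. D 28 (1987), 382--392.

\bibitem{GVF} S.~Gama, M.~Vergassola and U.~Frisch, Negative eddy viscosity in isotropically forced two-dimensional flow: linear and nonlinear dynamics, J. Fluid Mech. 260 (1994), 95--126.

\bibitem{G81} Y.~Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, Math. Z. 178 (1981), 297--329.

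\bibitem{G85} Y.~Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, Arch. Ration. Mech. Anal. 89 (1985), 251--265.

\bibitem{He18} S.~He, Suppression of blow-up in parabolic--parabolic Patlak--Keller--Segel via strictly monotone shear flows, Nonlinearity 31 (2018), 3651--3688.

\bibitem{He25a} S.~He, Time-dependent flows and their applications in parabolic-parabolic Patlak--Keller--Segel systems. Part I: Alternating flows, J. Funct. Anal. 288 (2025), 110786.

\bibitem{He25b} S.~He, Time-dependent shear flows and their applications in parabolic--parabolic Patlak--Keller--Segel systems, Nonlinearity 38 (2025), 035029.

\bibitem{Hen} D.~Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{HK} Z.~Hu and A.~Kiselev, Suppression of chemotactic blowup by strong buoyancy in Stokes--Boussinesq flow with cold boundary, J. Funct. Anal. 287 (2024), 110541.

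\bibitem{HKY} Z.~Hu, A.~Kiselev and Y.~Yao, Suppression of chemotactic singularity by buoyancy, Geom. Funct. Anal. 35 (2025), 812--841.

\bibitem{IXZ} G.~Iyer, X.~Xu and A.~Zlato\v s, Convection-induced singularity suppression in the Keller--Segel and other non-linear PDEs, Trans. Amer. Math. Soc. 374 (2021), 6039--6058.

\bibitem{KS} E.~F. Keller and L.~A. Segel, Initiation of slime mold aggregation viewed as an instability, J. Theoret. Biol. 26 (1970), 399--415.

\bibitem{KX} A.~Kiselev and X.~Xu, Suppression of chemotactic explosion by mixing, Arch. Ration. Mech. Anal. 222 (2016), 1077--1112.

\bibitem{LR} Z.~Lei and X.~Ren, A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing, arXiv:2611.41379, 2026.

\bibitem{Me} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, Ann. Scuola Norm. Sup. Pisa 17 (1963), 189--206.

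\bibitem{Mo} H.~K. Moffatt, Transport effects associated with turbulence with particular attention to the influence of helicity, Rep. Prog. Phys. 46 (1983), 621--664.

\bibitem{Ow} H.~Owhadi, Averaging versus chaos in turbulent transport?, Comm. Math. Phys. 247 (2004), 553--599.

\bibitem{Pat} C.~S. Patlak, Random walk with persistence and external bias, Bull. Math. Biophys. 15 (1953), 311--338.

\bibitem{S71} R.~Seeley, Norms and domains of the complex powers $A_B^z$, Amer. J. Math. 93 (1971), 299--309.

\bibitem{S72} R.~Seeley, Interpolation in $L^p$ with boundary conditions, Studia Math. 44 (1972), 47--60.

\bibitem{Sh} Z.~Shen, Periodic Homogenization of Elliptic Systems, Birkh\"auser, 2018.

\bibitem{W13} M.~Winkler, Finite-time blow-up in the higher-dimensional parabolic--parabolic Keller--Segel system, J. Math. Pures Appl. 100 (2013), 748--767.

\bibitem{W20} M.~Winkler, Small-mass solutions in the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations, SIAM J. Math. Anal. 52 (2020), 2041--2080.

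\bibitem{ZZZ} L.~Zeng, Z.~Zhang and R.~Zi, Suppression of blow-up in Patlak--Keller--Segel--Navier--Stokes system via the Couette flow, J. Funct. Anal. 280 (2021), 108967.

\bibitem{Zh} M.~Zhao, Delayed blow-up by transport noise for the 3D Navier--Stokes equation with Navier-slip boundary conditions, arXiv:2606.19060, 2026.

\end{thebibliography}
\end{document}
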